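\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_d}
\newcommand{\Bc}{\bar{\mathbb{B}}_d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xc}{\bar{\mathcal{X}}}
\newcommand{\U}{\mathrm{U}_d}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Fpm}{\mathbf{F}_\pm}
\newcommand{\Qpm}{\mathbf{Q}_\pm}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the regularity of\\ center-outward distribution and quantile functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Del Barrio, Gonz\'alez-Sanz and Hallin stated that, for a convexly supported density with local two-sided bounds, the center-outward quantile function is a homeomorphism from the punctured unit ball onto the support minus a compact convex null set. Wang and Li recently showed that this is true in dimension $d\le 3$ and can fail for $d\ge4$. We give a short proof of the statement in every case in which it is true, and of a corrected statement in the remaining cases. The homeomorphism comes from one elementary volume comparison, applied once to each of the two potentials. We also give a direct argument for $d\le3$ and a closed-form counterexample for every $d\ge 4$.
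\end{abstract}

\noindent\textit{Keywords:} Optimal transportation; contact sets; multivariate median; quantile contours.

\section{Introduction: center-outward distribution and quantile functions}

Center-outward distribution and quantile functions \cite{CGHH,HBCM} bring ranks and quantiles to $\R^d$ by transporting a distribution monotonically to a fixed reference. The reference is the law $\U$ of a point with uniform direction and independent uniform radius in the open unit ball $\B$. Its density on $\B$ is
$$\rho_d(u)=a_d^{-1}|u|^{1-d},$$
where $a_d$ is the area of the unit sphere. Given a probability $\Pp$, McCann's theorem \cite{McCann} provides a unique convex function $\psi$ on $\B$ with $\psi(0)=0$ whose gradient pushes $\U$ forward to $\Pp$. The quantile function is $\Qpm:=\nabla\psi$, and the distribution function is $\Fpm:=\nabla\varphi$, where $\varphi$ is the Legendre transform of $\psi$. Quantile contours are the images under $\Qpm$ of the spheres centered at the origin, so one wants $\Qpm$ to be continuous and injective. We assume the following throughout.

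\medskip
\noindent\textbf{Assumption A.} $\Pp$ has a density $p$ that vanishes outside an open convex set $\X$, and for every $R>0$ there are constants $0<\lambda_R\le\Lambda_R$ with $\lambda_R\le p\le\Lambda_R$ on $\X\cap R\,\B$.
\medskip

The main theorem of del Barrio, Gonz\'alez-Sanz and Hallin \cite[Theorem 2.5]{BGH} asserts that Assumption~A implies:
\begin{itemize}
\item[(H)] \emph{For some compact convex null set $K$, the maps $\Qpm$ and $\Fpm$ are mutually inverse homeomorphisms between $\B\setminus\{0\}$ and $\X\setminus K$. If $p\in\mathcal C^{k,\alpha}_{\rm loc}(\X)$, they are diffeomorphisms of class $\mathcal C^{k+1,\alpha}_{\rm loc}$.}
\end{itemize}
The case $\X=\R^d$ is due to Figalli \cite{Fi18}, and non-convex supports are considered in \cite{BG}. In the stated generality, however, \emph{the assertion is false, so it cannot be proved as printed}. Wang and Li \cite[Theorem 1.4]{WL} discovered that for $d\ge4$ the median $\Qpm(0)$ can lie on $\partial\X$, in which case a whole radius of $\B$ is mapped to it. They proved that this is the only obstruction and that it does not occur for $d\le3$.

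The purpose of this note is a simpler proof of all that is true in (H). Theorem~\ref{th:main} gives the correct statement in every dimension, and shows that (H) holds if and only if the median set $\partial\psi(0)$ is contained in $\X$. This condition is automatic when $\X=\R^d$, and Proposition~\ref{prop:low} verifies it whenever $d\le3$. The conclusions are those of \cite{Fi18,BGH,WL}; our contribution is the proof.

The earlier proofs follow Caffarelli \cite{Ca90a,Ca92}. They pass to the Monge--Amp\`ere measure and normalize a tilted section by John's lemma, near an exposed point of a contact set. Further arguments then depend on where that point lies: see \cite[Lemmas 2.2 and 2.4]{BGH}, the case analysis of Figalli and Jhaveri \cite{FJ} for doubling measures, and \cite[Lemma 3.1 and Section 7]{WL}. In \cite{WL}, the case $d=3$ comes from a general bound on the dimension of contact sets, obtained by a blow-up after the sharp growth rate of $\psi$ at the origin has been established.

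We keep Caffarelli's idea of bounding the volume of a section in two incompatible ways. We also borrow from \cite{JS,FJ} the idea of counting disjoint sets of slopes. The difference is that we use plain sublevel sets, and count translates of a single box that stay in a bounded set. The resulting Lemma~\ref{lem:loc} does not depend on the position of the exposed point, and it applies to $\psi$ and $\varphi$ alike. Its two applications give injectivity, continuity and the range of both maps. No Monge--Amp\`ere theory, John ellipsoid, boundary cone estimate, invariance of domain or blow-up is needed. As in the earlier proofs, Caffarelli's interior estimates are quoted for the smoothness assertion; we use them nowhere else.

Section~\ref{sec:2} proves the main result. Section~\ref{sec:3} deals with the median set: it contains the case $d\le3$, the counterexample, and the continuity of $\Qpm$ on the exceptional radii.

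\section{Regularity of the center-outward maps}\label{sec:2}

We write $|E|$ for the Lebesgue measure of a set $E$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants.

\subsection{Potentials and contact sets}

Define, on all of $\R^d$,
\begin{equation}\label{eq:pot}
\varphi(x):=\sup_{u\in\B}\big(\ip ux-\psi(u)\big),\qquad \psi(u):=\sup_{x\in\X}\big(\ip ux-\varphi(x)\big).
\end{equation}
The function $\varphi$ is finite and $1$-Lipschitz. The second formula is the usual minimal extension of $\psi$, and may be infinite outside $\B$. It is indeed an extension: on $\B$ the supremum is at most the original $\psi$, with equality on the dense set where $\nabla\psi\in\X$, and hence everywhere by continuity.

Let $\bar\varphi$ and $\bar\psi$ be the restrictions of $\varphi$ to $\Xc$ and of $\psi$ to $\Bc$, set equal to $+\infty$ elsewhere. They are lower semicontinuous and convex, with Legendre transforms $\psi$ and $\varphi$ respectively. The \emph{contact sets} of the two potentials are therefore
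$$\Sigma_\psi(x):=\{u: x\in\partial\psi(u)\}=\partial\bar\varphi(x),\qquad \Sigma_\varphi(u):=\{x:u\in\partial\varphi(x)\}=\partial\bar\psi(u).$$
In particular $\partial\psi(\R^d)\subseteq\Xc$, $\partial\varphi(\R^d)\subseteq\Bc$, and
\begin{equation}\label{eq:rec}
x\in\partial\psi(u)\iff u\in\partial\varphi(x)\qquad\text{whenever $u\in\B$ or $x\in\X$.}
\end{equation}
The \emph{median set} $K:=\partial\psi(0)=\{x:0\in\partial\varphi(x)\}$ is a compact convex subset of $\Xc$.

By the subgradient inequality, the recession cone of a nonempty subdifferential is the normal cone to the domain. For $\Sigma_\psi(x)$ this is
$$N(x):=\{w:\ip w{x'-x}\le0\text{ for all }x'\in\X\},$$
which equals $\{0\}$ if and only if $x\in\X$. For $\Sigma_\varphi(u)$ it is $\{0\}$ if $|u|<1$, and the ray through $u$ if $|u|=1$. None of these cones contains a line. Recall that a point of a convex set is \emph{exposed} if it is the unique maximizer there of some linear form. A nonempty closed convex set containing no line has an exposed point; if it has only one, $e$, then it is the sum of $e$ and its recession cone \cite[Theorems 18.5 and 18.6]{Ro}. Recall also that a convex function is differentiable exactly where its subdifferential is a singleton, and that its gradient is continuous on the set of such points \cite[Theorems 25.1 and 25.5]{Ro}.

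Since $\varphi$ is differentiable $\Pp$-a.e., \eqref{eq:rec} gives $\nabla\varphi\circ\nabla\psi=\mathrm{id}$ $\U$-a.e., so $\nabla\varphi$ pushes $\Pp$ forward to $\U$. Let $(f,\mu,\nu)$ stand for either $(\psi,\U,\Pp)$ or $(\varphi,\Pp,\U)$. For Borel sets $E$ and $G$,
\begin{equation}\label{eq:mass}
\mu(E)\le\nu(G)\ \text{ if $\nabla f\in G$ a.e.\ on $E$},\qquad\quad \nu(G)\le\mu(E)\ \text{ if $G\subseteq\partial f(E)$}.
\end{equation}
The first inequality is the push-forward relation for $f$. The second is the same relation for the other potential, whose gradient, by \eqref{eq:rec}, maps $\nu$-almost every point of $G$ into $E$.

\subsection{Some volume estimates}

The first lemma is Auerbach's classical choice of a basis of maximal determinant.

\begin{Lemma}\label{lem:box}
Let $S\subset\R^n$ be a compact convex set with nonempty interior and $0\in S$, and let $0<\delta\le1$. There are parallelepipeds $I\subseteq\delta S$ and $A=-A$, with $|I|\asymp|S|$ and $|A|\asymp1/|S|$, such that
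\begin{itemize}
\item[(i)] $|\ip au|\le1$ for all $a\in A$ and $u\in S$;
\item[(ii)] $\partial f(I)\subseteq ChA$ for every convex $f$ with $0\le f\le h$ on $S$.
\end{itemize}
All constants depend only on $n$ and $\delta$.
\end{Lemma}

\begin{proof}
Choose $w_1,\dots,w_n\in S$ maximizing $V:=|\det(w_1,\dots,w_n)|$. By Cramer's rule, each point of $S$ is of the form $\sum t_iw_i$ with $|t_i|\le1$. As $S$ contains the simplex with vertices $0,w_1,\dots,w_n$, we have $|S|\asymp V$. With $\eta:=\delta/(2n+1)$, put
$$I:=\Big\{\sum t_iw_i:\eta\le t_i\le2\eta\Big\},\qquad A:=\{a:|\ip a{w_i}|\le1/n\text{ for all }i\}.$$
Then $I\subseteq\delta S$, $|I|=\eta^nV$, $|A|=(2/n)^n/V$, and (i) holds. If $u\in I$, the points $u\pm\eta w_i$ lie in the simplex. So each $y\in\partial f(u)$ satisfies $\eta|\ip y{w_i}|\le h$, which is (ii) with $C=n/\eta$.
\end{proof}

\begin{Lemma}\label{lem:loc}
Let $e$ be an exposed point of a contact set $\Sigma$ of $f\in\{\psi,\varphi\}$, and let $z\in\Sigma\setminus\{e\}$. Neither of the following can occur:
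\begin{itemize}
\item[(a)] $f=\psi$, $z\in\B$, and the segment $[z,e]$ does not contain $0$;
\item[(b)] $f=\varphi$ and $z\in\X\setminus K$.
\end{itemize}
\end{Lemma}

\begin{proof}
Either hypothesis keeps us away from the pole of $\rho_d$. Precisely, there are a compact convex neighbourhood $D$ of $[z,e]$ and a closed ball $W\subseteq D$ centered at $z$, on which $f$ is Lipschitz, such that:
\begin{itemize}
\item the density of $\mu$ is bounded above on $D$ and bounded away from $0$ on $W$;
\item the density of $\nu$ is bounded above on $\partial f(W)$ and, up to a null set, bounded away from $0$ on each bounded subset of $\partial f(\R^d)$.
\end{itemize}
In case (a), take $D$ not containing $0$ and $W\subset\B$. In case (b), take $W\subset\X\setminus K$, so that the compact set $\partial\varphi(W)$ does not contain $0$.

We use only these properties and \eqref{eq:mass}. Translating $\mu$ and $\nu$, we may thus assume that $z=0$, $f\ge0$ and $\Sigma=\{f=0\}$. Fix $\delta\in(0,1]$ with $\delta D\subseteq W$. For small $h>0$, let $I$ and $A$ be given by Lemma~\ref{lem:box} for
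$$S=S_h:=\{u\in D:f(u)\le h\}.$$
Since $I\subseteq W$ and $\partial f(I)\subseteq ChA$, the first inequality in \eqref{eq:mass} gives
\begin{equation}\label{eq:up}
|S|\lesssim\mu(I)\lesssim|hA|\lesssim h^d/|S|.
\end{equation}

We now find many disjoint translates of $\frac h4A$ inside $\partial f(S)$. Choose $v$ with $\ip v{u-e}<0$ on $\Sigma\setminus\{e\}$, scaled so that $\ip ve=1$. The compact sets $S_h$ decrease to $\Sigma\cap D$ as $h\downarrow0$, and $e\notin\partial D$. Hence there is $c>0$ such that, for any integer $M$ and all sufficiently small $h$,
$$\ip v{u-e}\le-c\ \text{ on }S\cap\partial D,\qquad (c^{-1}+M)\ip v{u-e}<\tfrac12\ \text{ on }S.$$
Put $G_j:=(c^{-1}+j)hv+\frac h4A$ for $j=1,\dots,M$. If $y\in G_j$ and $u\in S$, Lemma~\ref{lem:box}(i) gives
$$\ip y{u-e}\le(c^{-1}+j)h\ip v{u-e}+\tfrac h2.$$
The right-hand side is smaller than $h$ on $S$ and negative on $S\cap\partial D$. So the function $u\mapsto f(u)-\ip y{u-e}$, which vanishes at $e$, attains its minimum over $S$ at an interior point of $D$ where $f<h$. Every segment from this point to a point where $f$ is finite begins in $S$, so by convexity the minimum is global. Thus $G_j\subseteq\partial f(S)$.

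The $G_j$ are disjoint, because $\ip ye$ is within $h/4$ of $(c^{-1}+j)h$ on $G_j$. Moreover, $S$ contains the ball of radius $h/L$ about $0$, where $L>0$ is a Lipschitz constant of $f$ on $W$. Hence $hA\subseteq L\Bc$, and for small $h$ all the $G_j$ lie in $(L+1)\Bc$. The second inequality in \eqref{eq:mass} now gives
$$Mh^d/|S|\lesssim\nu\Big(\bigcup_jG_j\Big)\le\mu(S)\lesssim|S|,$$
with constants independent of $M$ and $h$. For large $M$ this contradicts \eqref{eq:up}.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{th:main}
Under Assumption A, let $K=\partial\psi(0)$ and $Z:=\B\cap\bigcup_{x\in K}N(x)$.
\begin{itemize}
\item[(i)] $K$ is a compact convex null set and $Z$ is a relatively closed null subset of $\B$. The maps $\Qpm$ and $\Fpm$ are mutually inverse homeomorphisms between $\B\setminus Z$ and $\X\setminus K$, and $\Fpm$ is continuous on all of $\X$.
\item[(ii)] If $p\in\mathcal C^{k,\alpha}_{\rm loc}(\X)$ for an integer $k\ge0$ and $\alpha\in(0,1)$, these homeomorphisms are diffeomorphisms of class $\mathcal C^{k+1,\alpha}_{\rm loc}$.
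\item[(iii)] If $K\subset\X$, then $Z=\{0\}$ and {\rm(H)} holds. Otherwise {\rm(H)} fails, whichever set is removed from $\X$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{Step 1. If $u\in\B$ and $x\in\partial\psi(u)$, then}
\begin{equation}\label{eq:dich}
\text{\emph{either}}\quad x\in\X\text{ \emph{and} }\Sigma_\psi(x)=\{u\},\qquad\text{\emph{or}}\quad x\in K\cap\partial\X\text{ \emph{and} }\Sigma_\psi(x)=N(x).
\end{equation}
Write $\Sigma=\Sigma_\psi(x)$. If $\Sigma=\{u\}$, its recession cone $N(x)$ is trivial, so $x\in\X$. Suppose that $\Sigma\ne\{u\}$ and that $\Sigma$ has an exposed point $e\neq0$. If $0\in\Sigma$, let $z$ be a small positive multiple of $e$. If $0\notin\Sigma$, let $z\ne e$ be any point of $\Sigma$ close to $u$. In both cases we contradict Lemma~\ref{lem:loc}(a). So $0$ is the only exposed point of $\Sigma$, and $\Sigma=N(x)$. Then $x\in K$ because $0\in\Sigma$, and $x\in\partial\X$ because $\Sigma$ is not a singleton.

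\smallskip
\emph{Step 2. If $x\in\X\setminus K$ and $u\in\partial\varphi(x)$, then $u\in\B$, $\partial\psi(u)=\{x\}$ and $\partial\varphi(x)=\{u\}$.}
The set $\Sigma_\varphi(u)$ contains $x$ and has an exposed point $e$. If it were not a singleton, it would contain a point $z\ne e$ of the open set $\X\setminus K$, contrary to Lemma~\ref{lem:loc}(b). So $\Sigma_\varphi(u)=\{x\}$. Its recession cone is trivial, whence $u\in\B$. The claim now follows from \eqref{eq:rec} and \eqref{eq:dich}.

\smallskip
\emph{Proof of (i).} Taking $u=0$ in \eqref{eq:dich} shows that $\Sigma_\psi(x)=N(x)$ for every $x\in K$. Consequently
$$Z=\{u\in\B:\partial\psi(u)\cap K\neq\emptyset\}=\B\cap\partial\varphi(K),$$
which is closed in $\B$. By \eqref{eq:mass}, $\U(Z)\le\Pp(K)\le\U(\{0\})=0$, so $Z$ and $K$ are null sets.

By Step 2, $\varphi$ is differentiable at each $x\in\X\setminus K$, the point $u=\nabla\varphi(x)$ lies in $\B\setminus Z$, and $\nabla\psi(u)=x$. Conversely, let $u\in\B\setminus Z$ and pick $x\in\partial\psi(u)$. Then $x\notin K$, so $x\in\X$ by \eqref{eq:dich}, and $u=\nabla\varphi(x)$. The two maps are therefore mutually inverse bijections, and they are continuous as gradients of convex functions. Finally, $\partial\varphi(x)=N(x)=\{0\}$ for $x\in K\cap\X$, so $\varphi$ is differentiable throughout $\X$.

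\smallskip
\emph{Proof of (ii).} We quote Caffarelli's interior estimates (\cite{Ca90b,Ca91}; see \cite[Corollary 4.21 and Remark 4.44]{Fi17}). Let $f$ be strictly convex on an open ball, with $|\partial f(E)|=\int_Eg$ for all Borel subsets $E$ and $g$ between two positive constants. Then $\nabla f$ is locally H\"older continuous. If moreover $g\in\mathcal C^{j,\beta}_{\rm loc}$, with $j\ge0$ and $\beta\in(0,1)$, then $f\in\mathcal C^{j+2,\beta}_{\rm loc}$.

On a ball with closure in $\B\setminus Z$, part (i) shows that $\psi$ is strictly convex. By the push-forward relation and injectivity, it satisfies the hypothesis with $g=\rho_d/(p\circ\nabla\psi)$. So $\nabla\psi$, and hence $g$, is locally H\"older, and $\psi\in\mathcal C^2$. Then $g\in\mathcal C^{0,\alpha}_{\rm loc}$, and iteration gives $\psi\in\mathcal C^{k+2,\alpha}_{\rm loc}$. As $\det D^2\psi=g>0$, the inverse function theorem gives the same regularity for $\Fpm$ as for $\Qpm$.

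\smallskip
\emph{Proof of (iii).} If $K\subset\X$, then $N(x)=\{0\}$ on $K$, so (i) and (ii) are (H). Otherwise take $m\in K\cap\partial\X$ and a unit vector $w\in N(m)$. Then $m\in\partial\psi(tw)$ for all $t\in(0,1)$. If $\nabla\psi$ has a continuous version on $\B\setminus\{0\}$, then $\psi$ is $\mathcal C^1$ there, and that version equals $m$ along this radius. It is therefore not injective.
\end{proof}

\section{Some further results on the median set}\label{sec:3}

We first show that (H) holds exactly as stated in \cite{BGH} when $d\le3$. The planar argument is a form of Alexandrov's classical one. Dyadic tubes along the ray of contact, as in Step~1 below, are also used in \cite{WL}, after a blow-up.

\begin{Proposition}\label{prop:low}
Under Assumption A, if $d\le3$ then $K\subset\X$, and {\rm(H)} holds.
\end{Proposition}

\begin{proof}
Suppose that $K$ meets $\partial\X$, and translate $\Pp$ so that $0\in K\cap\partial\X$. Then $\psi\ge0$, $\varphi\ge\varphi(0)=0$ and, by \eqref{eq:dich}, $\{\psi=0\}=N:=N(0)$. The open cone generated by $\X$ meets $-N$. Otherwise some $w\ne0$ would satisfy $\ip w\cdot\le0$ on $\X$ and $\ip w\cdot\ge0$ on $-N$; the first condition gives $w\in N$, and the second then gives $-|w|^2\ge0$. After a rotation, we may thus assume that $e_1\in N$ and that $-se_1\in\X$ for all small $s>0$. Write $u=(t,y)\in\R\times\R^{d-1}$. By \eqref{eq:pot}, $\psi$ is nonincreasing in $t$, and $\psi(t,0)=0$ for $t\ge0$.

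If $d=1$, then $\Pp$ has an atom at $0$, which is absurd.

If $d=2$, note that $\partial\psi(t,0)$ is the same set for all $t>0$, because $\psi$ is affine on this ray. Let $c$ be the largest second coordinate of a point of that set. On $[\frac14,\frac12]\times(0,\varepsilon)$, convexity and the upper semicontinuity of $\partial\psi$ give $c\le\partial_y\psi\le c+o(1)$ as $\varepsilon\to0$, and $|\partial_t\psi|\le8\psi(\frac18,y)\lesssim\varepsilon$. So a set of mass $\asymp\varepsilon$ is sent into one of mass $o(\varepsilon)$, contrary to \eqref{eq:mass}.

Let now $d=3$. Since $\X$ contains a ball centered on the negative first axis, $N\subseteq\{|y|\le\kappa t\}$ for some $\kappa$. Fix a large integer $M$, put $\tau:=2^{-M-2}$, and let
$$\omega=\omega_h:=\{y\in\R^2:\psi(\tau,y)\le h\}.$$
As $h\downarrow0$, these closed convex sets decrease to a subset of $\{|y|\le\kappa\tau\}$. Hence $\omega\subseteq\{|y|\le(\kappa+1)\tau\}$ for small $h$. Let $I,A\subset\R^2$ be given by Lemma~\ref{lem:box} for $S=\omega$ and $\delta=1$. As in Lemma~\ref{lem:loc}, the sets $hA$ are bounded in terms of the Lipschitz constant of $\psi$ on $\frac34\B$. All constants below are independent of $M$.

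\smallskip
\emph{Step 1: $|\omega|^2\lesssim h^3/M$ for all small $h$.} We have $0\le\psi\le h$ on $[\tau,\infty)\times\omega$. For each $y\in I$, the $M$ nonnegative drops $\psi(2^{j-1}\tau,y)-\psi(2^j\tau,y)$, $1\le j\le M$, thus add up to at most $h$. By averaging and Markov's inequality, there are $T=2^j\tau$ and $I'\subseteq I$ with $|I'|\ge|I|/2$ such that
$$\psi(T/2,y)-\psi(T,y)\le2h/M\qquad\text{for }y\in I'.$$
On $[T,2T]\times I'\subset\frac34\B$ we then have $|\partial_t\psi|\le4h/(MT)$ by convexity, $\nabla_y\psi\in ChA$ by Lemma~\ref{lem:box}(ii), and $\rho_3\gtrsim T^{-2}$. So \eqref{eq:mass} gives
$$\frac{|\omega|}T\lesssim\frac h{MT}\cdot\frac{h^2}{|\omega|},$$
as claimed.

\smallskip
\emph{Step 2: $g(s):=\varphi(-se_1)$ satisfies $g(s)\gtrsim s^4$ for small $s>0$.} The function $g$ is nondecreasing, and $g(s)=o(s)$ because $\partial\varphi(0)\subseteq N\subseteq\{t\ge0\}$. Also, $\min(\psi+st)=-g(s)$. Take $s$ small and any $h$ with $2g(4s)<h<4s\tau$. For $\sigma\in[s,2s]$ and $\xi\in\frac h4A$, consider
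$$\Phi(t,y):=\psi(t,y)+\sigma t-\ip\xi y\qquad\text{on }(-\infty,\tau]\times\omega.$$
It vanishes at the origin. On the face $t=\tau$ we have $\Phi\ge s\tau-h/4>0$. On the lateral boundary $\psi\ge h$, so
$$\Phi\ge\tfrac12\psi+\tfrac12(\psi+2\sigma t)-\tfrac h4\ge\tfrac h4-\tfrac12g(4s)>0.$$
Finally, $\Phi\ge-g(4s)-\sigma t-h/4\to\infty$ as $t\to-\infty$. So $\Phi$ has an interior minimum, which is a global one. This proves that $[-2s,-s]\times\frac h4A\subseteq\partial\psi(\R\times\omega)$. By \eqref{eq:mass},
$$\frac{sh^2}{|\omega|}\lesssim\int_\omega\int_\R\frac{dt\,dy}{t^2+|y|^2}=\pi\int_\omega\frac{dy}{|y|}\lesssim|\omega|^{1/2}.$$
With Step 1 this gives $sh^2\lesssim h^{9/4}$, that is, $h\gtrsim s^4$. Now let $h\downarrow2g(4s)$.

\smallskip
\emph{Step 3: conclusion.} By Step 2, there are arbitrarily small $s$ with $g(4s)\le4^5g(s)$. For such an $s$, take $h=3g(4s)\asymp g(s)$ in Step 2, and restrict $\xi$ to $\frac14g(s)A$. When $\xi=0$, the minimum of $\Phi$ is $-g(\sigma)\le-g(s)$. Since $|\ip\xi y|\le g(s)/4$ on $\omega$, it is at most $-3g(s)/4$ for the other values of $\xi$. As $\psi\ge0$, the minimizer satisfies $\sigma t\le-g(s)/2$, and so $t\le-g(s)/(4s)$. By \eqref{eq:mass} once more,
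$$\frac{sh^2}{|\omega|}\lesssim|\omega|\int_{g(s)/(4s)}^\infty\frac{dt}{t^2}\lesssim\frac{s|\omega|}h.$$
Thus $|\omega|^2\gtrsim h^3$, which contradicts Step 1 for large $M$.
\end{proof}

The restriction on $d$ cannot be removed. The first counterexamples are those of \cite{WL}. We include one in closed form, with no claim of priority, so that the failure of (H) can be checked directly.

\begin{Proposition}\label{prop:ex}
For every $d\ge4$, there are a bounded open convex set $\X$ and a smooth density $p$ on $\X$, bounded away from $0$ and $\infty$, for which {\rm(H)} fails.
\end{Proposition}

\begin{proof}
Put $\beta=d-3$, $\gamma=d+1$ and $q=\beta+\gamma=2d-2$. On the half-space $H=\{x_1>0\}$, let
$$\varphi_0(x):=\frac{|x|^q}{x_1^\beta},\qquad\X:=\{x\in H:|\nabla\varphi_0(x)|<1\}.$$
Let $\tau\ge0$ be the tangent of the angle between $x$ and $e_1$, so that $\varphi_0=|x|^{d+1}(1+\tau^2)^{\beta/2}$. From $\nabla\varphi_0=\varphi_0\,(qx/|x|^2-\beta e_1/x_1)$ we get
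$$|\nabla\varphi_0|^2=4q\frac{|x|^{2q-2}}{x_1^{2\beta}}+\beta^2\frac{|x|^{2q}}{x_1^{2\beta+2}}=\frac{\varphi_0^2}{|x|^2}(\gamma^2+\beta^2\tau^2).$$
For $b\ge0$ and $a\ge b+1$, the function $r^a/s^b$ is convex on $(0,\infty)^2$ and increasing in $r$. So $|\nabla\varphi_0|^2$ is convex on $H$, and $\X$ is open and convex. It is bounded because $|\nabla\varphi_0|\ge\gamma|x|^d$, and $0\in\partial\X$.

In an orthonormal basis beginning with $x/|x|$ and a vector $e'$ such that $|x|e_1/x_1=x/|x|+\tau e'$,
$$D^2\varphi_0=\frac{\varphi_0}{|x|^2}\left[\begin{pmatrix}\gamma d&-\beta d\tau\\-\beta d\tau&q+\beta(\beta+1)\tau^2\end{pmatrix}\oplus q\,\mathrm{Id}_{d-2}\right].$$
The $2\times2$ block has determinant $dq(\gamma+\beta\tau^2)$, so $D^2\varphi_0$ is positive definite. On $\X$, define
$$p:=\rho_d(\nabla\varphi_0)\det D^2\varphi_0=\frac{d\,q^{d-1}}{a_d}\cdot\frac{(1+\tau^2)^{(d-3)/2}(\gamma+\beta\tau^2)}{(\gamma^2+\beta^2\tau^2)^{(d-1)/2}}.$$
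This function is smooth. Since $\beta>0$, it is bounded away from $0$ and $\infty$.

Let $L=\{-te_1:t\ge0\}$. For $u\notin L$, the function $x\mapsto\ip ux-\varphi_0(x)$ takes positive values on $H$, and its positive superlevel sets are compact subsets of $H$. It therefore has a maximum, at which $\nabla\varphi_0(x)=u$. So $\nabla\varphi_0$ is a diffeomorphism from $\X$ onto a subset of $\B$ containing $\B\setminus L$. By the change of variables formula, $p$ is a probability density, and its quantile potential on $\B$ is
$$\psi(u)=\sup_{x\in H}\big(\ip ux-\varphi_0(x)\big).$$
This function is nonnegative and vanishes on $L$. Hence $0\in K\cap\partial\X$, and Theorem~\ref{th:main}(iii) applies.
\end{proof}

In this example the contact set $\Sigma_\psi(0)$ is the half-line $L$, whose only exposed point is the pole of $\rho_d$. The proof of \cite[Lemma 2.4]{BGH} obtains a second exposed point by adding to $\psi$ a convex function that vanishes on $\Bc$. This creates Monge--Amp\`ere mass outside the ball, so the upper bound used afterwards is no longer justified; compare \cite[Remark 7.3]{WL}.

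Even when (H) fails, its continuity assertion survives. The last result and its argument are due to Wang and Li \cite[Section 2]{WL}. We give a dyadic version for completeness; nothing above depends on it.

\begin{Proposition}\label{prop:med}
Under Assumption A, $K$ is a single point and $\Qpm$ is continuous on $\B$.
\end{Proposition}

\begin{proof}
We have $\varphi\ge0$ and $K=\{\varphi=0\}$. Suppose that $m\pm a\in K$ with $a\ne0$. For $h\le1$, the sets $S_h:=\{x\in\Xc:\varphi(x)\le h\}$ are convex and uniformly bounded. If $x\in(m+S_h)/2$, then $x\pm a/2\in S_h$, so $|\ip{\nabla\varphi(x)}a|\le2h$ wherever the gradient exists. By Assumption~A and \eqref{eq:mass},
$$\Pp(S_h)\lesssim\Pp\big((m+S_h)/2\big)\le\U\big(\{|\ip ua|\le2h\}\big)\lesssim\int_0^1\min(1,h/r)\,dr\lesssim h\log(2/h).$$
On the other hand, in polar coordinates $u=r\theta$ we have $\varphi(\nabla\psi(u))/r^2=\partial_r(\psi(r\theta)/r)$ a.e., and $\psi(r\theta)/r$ is bounded for $r\le1/2$. So the integrals $c_j$ of $\varphi(\nabla\psi(u))/|u|^2$ against $\U$ over the shells $\{2^{-j-1}<|u|\le2^{-j}\}$, $j\ge1$, are summable. By Markov's inequality, $\varphi(\nabla\psi)\le h_j:=2^{2-j}c_j$ on at least half of the mass of the $j$th shell. Hence, for large $j$,
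$$2^{-j-2}\le\Pp(S_{h_j})\lesssim h_j\log(2/h_j).$$
This forces $c_j\gtrsim1/j$, a contradiction. So $K=\{m\}$.

Finally, let $u\in Z$, so that $m\in\partial\psi(u)$. Any other point $x\in\partial\psi(u)$ would lie in $\X\setminus K$ by \eqref{eq:dich}, and Step 2 of the proof of Theorem~\ref{th:main} would give $\partial\psi(u)=\{x\}$. So $\psi$ is differentiable on $Z$, as well as on $\B\setminus Z$.
\end{proof}

\end{document}
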